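# The three-point function of planar maps with arbitrary face degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count planar maps having three marked vertices at prescribed pairwise distances, with an independent weight for each face degree, even or odd. The cumulative generating function is the square of a triple product of the orthonormal polynomials associated with the disk function. This explains the formula of Bouttier and Guitter for quadrangulations and corrects the extension that they suggested. It also gives product formulas for triangulations and for a family of critical maps with large faces. We then consider any number $p\ge3$ of marked vertices, with all $\binom p2$ distances prescribed. The generating function is a Laurent polynomial in finitely many of the series that encode the two-point function, and we give a finite recursion that computes it.

## 1. Introduction

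### 1.1. The problem

The $p$-point function of a family of planar maps is the generating function of these maps with $p$ marked vertices at prescribed pairwise graph distances. The two-point problem is solved for arbitrary face degrees [2–4]. Much less is known for three points. Bouttier and Guitter [1] solved the case of quadrangulations, using Miermont's bijection [5]. Fusy and Guitter [6] treated general and bipartite maps counted by edges and faces, and Ambjørn and Budd [7] derived from this the case of cubic maps with random edge lengths. These solutions rely on product formulas specific to each family, and none controls the face degrees individually.

Two questions were left open at the end of [1]. The first is the extension to prescribed face degrees, for which a formula was tentatively suggested in the bipartite case. The second is the case $p>3$, for which only distances of the form $d_{ij}=s_i+s_j$ were addressed. The obstacle is that geodesics between four points may cross. Budd [8] recently controlled crossing geodesics by counting disks with a prescribed metric on their boundary, for a special one-parameter family of weights of alternating sign.

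Here we answer the first question by a closed formula, for all weights and all distances. We answer the second by a finite recursion, which also counts disks with any prescribed boundary metric, for all weights.

Our method is to cut maps along extremal geodesics, as in the slice decomposition [4] and its extension to pairs of pants [9]. The enumeration of maps bounded by two geodesics goes back to [10]. The tight diangles of section 3.3 were suggested by the pyramids of Viennot's theory of heaps [11].

Section 1.2 recalls what we need about the two-point function. Section 2 states the results and discusses special cases. Section 3 contains the bijections, and section 4 the enumeration. We conclude in section 5. Appendix A evaluates the main formula for bounded face degrees.

### 1.2. The two-point function and orthogonal polynomials

Our maps are planar and may have loops and multiple edges. Each face of degree $k\ge1$ receives a weight $g_k$. Unless stated otherwise, generating functions are formal power series in these weights.

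A *disk* is a map with a distinguished outer face, which has no weight, and a root corner in this face. Its *perimeter* is the degree of the outer face. The map reduced to one vertex is the disk of perimeter $0$. Let $W_n$ count disks of perimeter $n$, and define a linear form on polynomials by
$$\mu(\lambda^n)=W_n .$$
Its monic orthogonal polynomials satisfy
$$P_{n+1}=(\lambda-S_n)P_n-R_nP_{n-1},\qquad \mu(P_nP_m)=h_n\delta_{n,m},\qquad h_n=R_1R_2\cdots R_n, \tag{1.1}$$
with $P_0=1$, $P_{-1}=0$ and $R_n=1+O(g)$. Equivalently, $W_n$ counts Motzkin paths of length $n$ with a weight $S_i$ per level step at height $i$ and $R_i$ per down step from height $i$.

It is shown in [4] that $R_n$ and $S_n$ encode the two-point function. For instance, for $n\ge2$, the difference $R_n-R_{n-1}$ counts maps with a marked vertex and a marked edge whose ends are at distances $n-1$ and $n$ from it.

The form $\mu$ is explicit. Put $\lambda(z)=S+\sqrt R\,(z+z^{-1})$ and $\pi_k=[z^0]\lambda(z)^k$, where $R$ and $S$ are the series defined by
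$$S=\sum_k g_k\pi_{k-1},\qquad R=1+\tfrac12\sum_kg_k\pi_k-\tfrac12S^2 .$$
Then, by [4, section 1.2],
$$\mu(f)=-\tfrac12[z^0]\,(z-z^{-1})^2H(\lambda(z))f(\lambda(z)),\qquad H(\lambda)=R\Big(1-\sum_{k\ge2}g_k\sum_{q=0}^{k-2}\pi_{k-2-q}\lambda^q\Big). \tag{1.2}$$
We use (1.2) only to evaluate our formulas.

## 2. The three-point function

### 2.1. The formula for arbitrary face weights

Let $G(a,b,c)$ count maps with three distinct marked vertices $v_1,v_2,v_3$ such that
$$d(v_1,v_2)=a,\qquad d(v_2,v_3)=b,\qquad d(v_3,v_1)=c.$$
As in [1], we write
$$a=s+t,\qquad b=t+u,\qquad c=u+s,\qquad \sigma=s+t+u .$$
The triangle inequalities say that $s,t,u\ge0$. These three numbers are all integers if $a+b+c$ is even, and all lie in $\mathbb Z+\frac12$ otherwise. Define
$$T(a,b,c)=\mu(P_aP_bP_c),\qquad F(s,t,u)=\frac{T(a,b,c)^2}{h_a\,h_b\,h_c}, \tag{2.1}$$
and set $F=0$ when one of $s,t,u$ is negative. Let $\Delta_sf(s)=f(s)-f(s-1)$.

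**Theorem 1.** *For arbitrary face weights and all $a,b,c\ge1$ satisfying the triangle inequalities,*
$$G(a,b,c)=\Delta_s\Delta_t\Delta_u\,F(s,t,u). \tag{2.2}$$

In terms of the orthonormal polynomials $p_n=P_n/\sqrt{h_n}$, we simply have $F=\mu(p_ap_bp_c)^2$. The series $T/h_c$ is the coefficient of $P_c$ in the product $P_aP_b$, so it can be read off from (1.1). For example, $G(1,1,1)=(S_1-S_0)^2/R_1$.

For bipartite maps, that is when $g_k=0$ for odd $k$, we have $S_n=0$ and
$$F(1,1,1)=\frac{(R_2+R_3-R_1)^2}{R_1R_2}. \tag{2.3}$$

Let us compare this with [1]. There, $F$ is written as $X_{s,t}X_{t,u}X_{u,s}Y_{s,t,u}^2$, where $X$ counts chains of labeled trees and $Y$ counts Y-shaped diagrams. Formula (2.1) has this form, with
$$X_{s,t}=\frac{h_{s+t}}{h_sh_t},\qquad Y_{s,t,u}=T(a,b,c)\,\frac{h_sh_th_u}{h_ah_bh_c}.$$
In the bipartite case, one has $R_i=R\,u_iu_{i+3}/(u_{i+1}u_{i+2})$ for an explicit sequence $u_i\to1$ [2]. It was suggested in [1] that the expressions for $X$ and $Y$ in terms of the $u_i$ are the same as for quadrangulations.

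This is true for $X$, but *it is false for $Y$*. Keep only the weight $g_6$ and work to first order in it. Then $R_1=1+5g_6$, $R_2=1+9g_6$, and $R_i=R=1+10g_6$ for $i\ge3$. Hence $X_{1,1}=1+4g_6$, and $u_i=1$ for $i\geq3$. The suggested value $Y_{1,1,1}=u_4^3u_6/(u_3u_5^3)$ gives $F(1,1,1)=1+12g_6$, whereas (2.3) gives $1+14g_6$. The two missing maps are the stars with three edges and leaves $v_1,v_2,v_3$.

### 2.2. Explicit forms and continuum limits

**Bounded degrees.** Suppose that the maximal face degree is $m+2$, and take small nonnegative weights. Then
$$H(\lambda(z))=\kappa\,w(z),\qquad w(z)=\prod_{i=1}^m(1-x_iz)(1-x_i/z),\qquad 0<|x_i|<1 .$$
Assume that the $x_i$ are distinct. Let $\psi_n(z)$ be the linear combination of $z^{n+1},\dots,z^{n+m+1}$ that has leading coefficient $\prod_i(-x_i)$ and satisfies $\psi_n(x_i)=\psi_n(1/x_i)$ for all $i$. It is a ratio of determinants of sizes $m+1$ and $m$. Put $\bar\psi_n(z)=\psi_n(1/z)$ and
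$$\Psi=\psi_a\psi_b\psi_c-\bar\psi_a\psi_b\psi_c-\psi_a\bar\psi_b\psi_c-\psi_a\psi_b\bar\psi_c .$$
We show in Appendix A that
$$T(a,b,c)=\kappa R^{\sigma}\left(\frac{\Psi(-1)}{4w(-1)^2}-\frac{\Psi(1)}{4w(1)^2}+\sum_{i=1}^m\operatorname*{Res}_{z=x_i}\frac{\Psi(z)}{(1-z^2)w(z)^2}\right), \tag{2.4}$$
and $h_n=T(n,n,0)$. The number of terms does not depend on the distances.

**Triangulations.** Take $g_k=g\,\delta_{k,3}$. Define $y=g^2+O(g^4)$ by
$$g^2=\frac{y(1+y)}{(1+10y+y^2)^{3/2}},$$
and write $[i]=1-y^i$. Let $\varepsilon=0$ if $a+b+c$ is even and $\varepsilon=\frac12$ otherwise. The sum (2.4) then factorizes (Appendix A), and
$$F(s,t,u)=y^{2\varepsilon}\,\frac{[2]\,\big([s+1-\varepsilon]\,[t+1-\varepsilon]\,[u+1-\varepsilon]\,[\sigma+2+\varepsilon]\big)^2}{[1]^3\,[a+1][a+2]\,[b+1][b+2]\,[c+1][c+2]} . \tag{2.5}$$
Set $y=e^{-2\omega}$, and let $\omega\to0$ with $\omega s,\omega t,\omega u$ tending to positive limits. For both parities,
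$$F\sim\frac2{\omega^2}\left(\frac{\sinh\omega s\,\sinh\omega t\,\sinh\omega u\,\sinh\omega\sigma}{\sinh\omega a\,\sinh\omega b\,\sinh\omega c}\right)^2 .$$
Up to normalization, this is the scaling function found in [1].

**Quadrangulations.** With the parameter $x$ of [1], one has $H(\lambda(z))\propto(1-xz^2)(1-xz^{-2})$. So the $P_n$ are rescaled continuous $q$-ultraspherical polynomials, with $q=x$ and $\beta=x^2$. Writing now $[i]=1-x^i$, Rogers' linearization formula [12, section 8.5] reads
$$T(a,b,c)=R^\sigma\,\frac{[s+1][t+1][u+1][\sigma+3]}{[3]\,[a+1][b+1][c+1]} .$$
Substituting into (2.1) returns the main formula of [1]. The product form of $Y$, which was guessed and then verified there, is thus a case of Rogers' formula.

**Large faces.** Theorem 1 also holds numerically for any nonnegative weights such that all $W_n$ are finite. Indeed, its proof consists of identities between sums and products of series with nonnegative coefficients.

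For $1<\alpha\le2$, consider the critical bipartite weights of [14, 15], given by
$$\varphi(r):=r-\sum_{k\ge2}\binom{2k-1}{k}g_{2k}r^k=1-(1-r/\alpha)^\alpha,\qquad g_2=0 .$$
The value $\alpha=2$ gives critical quadrangulations. For $\alpha<2$, these are maps with large faces in the sense of [16].

With a weight $\tau$ per unmarked vertex, pointed disks of perimeter $2n$ are counted by $\binom{2n}n r^n$, where $r$ is the smallest positive solution of $\varphi(r)=\tau$ [3, 18]. Integrating over $0<\tau<1$ gives
$$W_{2n}=\binom{2n}n\int_0^\alpha r^n(1-r/\alpha)^{\alpha-1}dr=(4\alpha)^n\frac{(1/2)_n}{(\alpha+1)_n},$$
where $(\cdot)_n$ is the rising factorial. Thus $\mu$ has density proportional to $(4\alpha-\lambda^2)^{\alpha-1/2}$, and the $P_n$ are rescaled Gegenbauer polynomials. In this normalization, Dougall's linearization formula [13, section 6.8] is
$$T(a,b,c)=\alpha^\sigma\frac{(2\alpha)_\sigma}{(\alpha+1)_\sigma}\prod_{j\in\{s,t,u\}}\frac{(\alpha)_j}{j!}\prod_{n\in\{a,b,c\}}\frac{n!}{(\alpha)_n}.$$
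Here and below, each such product has three factors. Using $h_n=T(n,n,0)$, we get
$$F(s,t,u)=\left(\frac{(2\alpha)_\sigma}{(\alpha+1)_\sigma}\prod_{j\in\{s,t,u\}}\frac{(\alpha)_j}{j!}\right)^2\prod_{n\in\{a,b,c\}}\frac{(n+\alpha)\,n!}{\alpha\,(2\alpha)_n}. \tag{2.6}$$
When $s,t,u\to\infty$, Stirling's formula gives the scaling function
$$F(s,t,u)\sim\frac{\Gamma(2\alpha)}{\alpha\,\Gamma(\alpha)^4}\left(\frac{stu\,(s+t+u)}{(s+t)(t+u)(u+s)}\right)^{2\alpha-2}. \tag{2.7}$$

### 2.3. More than three points

For $\mathbf d=(d_{ij})_{1\le i<j\le p}$, let $G(\mathbf d)$ count maps with $p$ distinct marked vertices such that $d(v_i,v_j)=d_{ij}$ for all $i<j$. Put
$$\Lambda_N=\mathbb Z\big[S_0,\dots,S_{N-1},R_1^{\pm1},\dots,R_N^{\pm1}\big].$$

**Theorem 2.** *Let the face weights be arbitrary.*

*(a) The generating function of disks of perimeter at most $2N$, with all distances between boundary corners prescribed, belongs to $\Lambda_N$.*

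*(b) For every $p\ge3$ and every $\mathbf d$, the series $G(\mathbf d)$ belongs to $\Lambda_N$, where $N=d_{12}+d_{13}+\dots+d_{1p}$.*

*These Laurent polynomials are computed by the finite recursion (4.5)–(4.10).*

In particular, every $p$-point function of quadrangulations is a rational function of $x$.

As an illustration of (a), consider bipartite disks of perimeter $8$. Require that distances between boundary corners be those of the $8$-cycle, except for one given antipodal pair at distance $2$. The recursion gives
$$R_1R_2(R_3-R_2)^2-(R_2-R_1)^4 .$$
For the weights of [8], one has $R_n=1+q+\dots+q^{n-1}$. The expression then reduces to $q^5$, in agreement with the main theorem of that paper.

## 3. Pointed maps and geodesic polygons

### 3.1. Cutting a disk along a geodesic

A *polygon* is a disk whose contour is divided into consecutive *sides* by marked corners, the first of which is the root. Sides may have length $0$ and may touch each other. A side is *geodesic* if its length is the distance between its ends. It is *strict* if, in addition, no other geodesic joins its ends.

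A *diangle* of length $e$ is a polygon with two sides, both geodesic and of length $e$. We denote its left and right sides by $(\ell_0,\dots,\ell_e)$ and $(r_0,\dots,r_e)$. Its *tips* are $\ell_0=r_0$ and $\ell_e=r_e$.

Let $A,B$ be two boundary corners of a disk $M$. They split the contour into a left arc and a right arc. Join $A$ to $B$ by a curve through the outer face. Any geodesic $\gamma$ from $A$ to $B$ closes this curve into a Jordan curve. It therefore cuts $M$ into a *left part* and a *right part*, each of which is a disk containing a copy of $\gamma$. We write $\gamma\le\gamma'$ if $\gamma'$ lies in the right part of $\gamma$.

**Lemma 1.**

*(i) Cutting is a bijection between the data $(M,A,B,\gamma)$ and the pairs of disks with distinguished geodesic sides of equal lengths. The distance between two vertices of one part is the same in that part as in $M$.*

*(ii) The geodesics from $A$ to $B$ form a lattice. Every edge of $\gamma\wedge\gamma'$ is an edge of $\gamma$ or of $\gamma'$. A vertex lying in the right parts of both $\gamma$ and $\gamma'$ lies in the right part of $\gamma\vee\gamma'$.*

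*Proof.* (i) Geodesic sides are simple paths, so gluing two of them edge by edge produces a disk. This operation inverts the cutting. If a path of the glued disk makes an excursion out of one part, the excursion starts and ends on the seam. It can be replaced by a segment of the seam, which is no longer. Hence distances within each part are preserved, and the seam is a geodesic.

(ii) Two geodesics from $A$ to $B$ visit their common vertices at the same times. Thus $\gamma'$ is obtained from $\gamma$ by replacing some segments with excursions of the same lengths. Each excursion lies on one side of $\gamma$, and bounds a lens together with the segment that it replaces.

Performing only the replacements on the right gives $\gamma\vee\gamma'$. Performing only those on the left gives $\gamma\wedge\gamma'$. The vertices lost from the right part in passing from $\gamma$ to $\gamma\vee\gamma'$ belong to lenses on the right, and are not on the new excursions. None of them is in the right part of $\gamma'$. ∎

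In particular, exactly one geodesic is strict in its left part, namely the smallest. Exactly one is strict in its right part, namely the largest. If the left arc is itself geodesic, cutting along the largest geodesic gives the following decomposition:

> **(D)** *A disk with a distinguished geodesic side is, in a unique way, an arbitrary diangle glued along a strict side of another disk. Distances between corners of the rest of the boundary are the same in the two disks.*

### 3.2. Slitting a disk towards a vertex

Let $M$ be a disk of positive perimeter, $A$ a boundary corner, and $v$ a vertex at distance $e$ from $A$. Given a geodesic $\gamma$ from $A$ to $v$, we *slit* $M$ along $\gamma$, starting from the corner $A$. For $e\ge1$, this means doubling $\gamma$ to create a new face, and then splitting the vertex of $A$ so that this face merges with the outer face. For $e=0$, we do nothing.

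The result is a disk $M'$ with two new consecutive sides $\gamma^L$ and $\gamma^R$. They border the portions of $M$ to the left and to the right of $\gamma$, and meet only at their common end $v$. The construction is valid even if $\gamma$ touches the boundary.

The *leftmost* geodesic from $A$ to $v$ takes, at each step, the leftmost edge leading closer to $v$. At the first step, "leftmost" is read from the corner $A$.

**Lemma 2.** *Slitting along the leftmost geodesic is a bijection between the triples $(M,A,v)$ with $d(A,v)=e$ and the disks $M'$ of perimeter greater than $2e$ having two distinguished consecutive geodesic sides $\gamma^L,\gamma^R$ of length $e$ such that*

- *$\gamma^L$ and $\gamma^R$ meet only at their common end $v$;*
- *$\gamma^L$ is strict.*

*Distances to $v$ are preserved. For every vertex $o$ of $M'$,*
$$d_M(o,A)=\min\big(d_{M'}(o,\gamma^L_0),\,d_{M'}(o,\gamma^R_0)\big). \tag{3.1}$$

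*Proof.* First ignore the conditions "leftmost" and "strict". Slitting cannot decrease distances, so the two new sides are geodesic.

Conversely, two sides that meet only at $v$ can be zipped, starting from $v$. Each step identifies two distinct vertices, so the result is a disk. The function $d_{M'}(\cdot,v)$ takes equal values at identified vertices. It is therefore unchanged by zipping, and the seam $\gamma$ is a geodesic.

A shortest path from $o$ to $A$ may be assumed to follow $\gamma$ after first meeting it. Such a path lifts to $M'$, which proves (3.1).

It remains to show that $\gamma$ is leftmost if and only if $\gamma^L$ is strict. Suppose that a geodesic to $v$ branches off $\gamma$ on the left. Follow it until it first returns to $\gamma$, and then follow $\gamma$. This path lifts to a second geodesic from $\gamma_0^L$ to $v$.

Conversely, a second geodesic from $\gamma^L_0$ to $v$ leaves $\gamma^L$ at some vertex $\gamma^L_j$ with $j<e$. Every edge at this vertex that is not on $\gamma^L$ lies to the left of $\gamma$ in $M$. Hence $\gamma$ is not leftmost. ∎

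### 3.3. Application to triply-pointed maps

Call a diangle *open* if its contour is a simple cycle. Cutting a map along a geodesic $\gamma$ from $v_1$ to $v_2\neq v_1$ produces an open diangle $M_\gamma$ with tips $v_1,v_2$. Gluing the two sides is the inverse operation. As in Lemma 2, distances to $v_1$ and to $v_2$ are preserved. If another marked vertex lies on $\gamma$, we put its mark on the left side of $M_\gamma$.

A diangle with a marked vertex $v_3$ is *tight* if its left side is the only geodesic between the tips whose right part contains $v_3$. In any marked diangle, Lemma 1(ii) provides a largest geodesic whose right part contains $v_3$. Cutting along it gives:

> **(D′)** *A marked diangle is, in a unique way, an arbitrary unmarked diangle glued to the left of a tight one. The distances from $v_3$ to the tips are those in the tight diangle.*

In an open tight diangle, $v_3$ cannot lie on the right side. In particular, it is not a tip.

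**Lemma 3.** *In a map with three distinct marked vertices, there is exactly one geodesic $\gamma$ from $v_1$ to $v_2$ such that $M_\gamma$ is tight. Consequently, $G(a,b,c)$ counts the open tight diangles of length $a$ with $d(v_2,v_3)=b$ and $d(v_3,v_1)=c$.*

*Proof.* Lift the map to the universal cover of the sphere minus $\{v_1,v_2\}$, and add these two vertices back. For any $\gamma$, the result is a bi-infinite sequence of copies of $M_\gamma$, glued from left to right. Let $\tau$ be the shift by one copy to the right.

The geodesics from $v_1$ to $v_2$ in the cover are the lifts of those in the map. Any finite set of them lies in a finite union of consecutive copies, which is a diangle. So Lemma 1(ii) applies to them. A lift $\tilde\gamma$ of $\gamma$ shares no edge with $\tau\tilde\gamma$, and the region between the two is $M_\gamma$.

Fix a lift $\tilde v$ of $v_3$. Let $\mathcal L$ be the set of lifted geodesics having $\tilde v$ in their right part. This set is closed downwards and closed under joins. There are finitely many $\tau$-orbits of lifted geodesics, and each has a largest element in $\mathcal L$. Hence $\mathcal L$ has a largest element $\gamma^*$.

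Given $\gamma$, let $\tilde\gamma$ be its largest lift in $\mathcal L$. Then $\tilde v$ lies between $\tilde\gamma$ and $\tau\tilde\gamma$, and not on the latter. It is therefore the marked vertex of this copy of $M_\gamma$.

If $\tilde\gamma=\gamma^*$, then $M_\gamma$ is tight. Otherwise, consider $\gamma^*\wedge\tau\tilde\gamma$. It is a geodesic of this copy of $M_\gamma$, and it belongs to $\mathcal L$. If it were equal to $\tilde\gamma$, every edge of $\tilde\gamma$ would be an edge of $\gamma^*$, since none is an edge of $\tau\tilde\gamma$. This would force $\tilde\gamma=\gamma^*$. So it differs from $\tilde\gamma$, and $M_\gamma$ is not tight. ∎

## 4. Enumeration

### 4.1. Generating functions for geodesic polygons

**Proposition 3.** *Polygons whose sides are all geodesic, of lengths $n_1,\dots,n_k$, are counted by*
$$\mu(P_{n_1}P_{n_2}\cdots P_{n_k}).$$
*In particular, $h_e$ counts diangles of length $e$, and $T(a,b,c)$ counts geodesic triangles.*

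*Proof.* Let $C_{m,n}$ count polygons with two sides, an unconstrained one of length $m$ and a strict one of length $n$. Clearly $C_{m,n}=0$ for $n>m$. If $n=m$, strictness forces the two sides to coincide, so the polygon is a bare path and $C_{m,m}=1$. We may therefore define monic polynomials $\hat P_n$, of degree $n$, by
$$\lambda^m=\sum_{n\le m}C_{m,n}\hat P_n(\lambda).$$

Take a polygon with an unconstrained side of length $m$, and view this side as the left arc. Cut along the smallest geodesic between its ends, and let $n$ be the length of this geodesic. The left part is counted by $C_{m,n}$. The right part is a polygon in which our side has been replaced by a geodesic side of length $n$. By Lemma 1(i), each of the other sides is geodesic after the cut if and only if it was geodesic before.

Let $\Pi(n_1,\dots,n_k)$ count the polygons of the proposition. Treating the $k$ sides in turn, we obtain
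$$\mu(\lambda^{m_1}\cdots\lambda^{m_k})=W_{m_1+\dots+m_k}=\sum_{n_1,\dots,n_k}C_{m_1,n_1}\cdots C_{m_k,n_k}\,\Pi(n_1,\dots,n_k).$$
Since $C$ is unitriangular, it follows that $\Pi(n_1,\dots,n_k)=\mu(\hat P_{n_1}\cdots\hat P_{n_k})$.

Finally, two geodesics with the same ends have the same length. So $\Pi(n,n')=0$ for $n\ne n'$, while $\Pi(n,n)=1+O(g)$ is invertible. The $\hat P_n$ are thus the monic orthogonal polynomials $P_n$. ∎

By (D), *requiring a geodesic side of length $e$ to be strict divides the generating function by $h_e$*. This holds for any family of disks defined by distances between corners of the rest of the boundary, the two ends of the side included.

### 4.2. Generating functions for triply-pointed maps

We now prove Theorem 1. Write $\mathsf G(s,t,u)=G(a,b,c)$, and set this to $0$ if $abc=0$. Sums over $s'\le s$ run over $s'=s,s-1,\dots$ with $s'\geq0$, and similarly for $t$ and $u$. We shall show that
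$$F(s,t,u)=\mathbf 1_{u\in\mathbb Z}+\sum_{s'\le s}\ \sum_{t'\le t}\ \sum_{u'\le u}\mathsf G(s',t',u'). \tag{4.1}$$
The triple difference of the first term vanishes except at $s=t=u=0$, so (4.1) implies (2.2). For $a=0$, identity (4.1) just says that $F(0,0,u)=1$, which is clear. Assume from now on that $a\ge1$.

Let $D(s,t,u)$ count diangles of length $a$, with tips $v_1,v_2$, and with a marked vertex $v_3$ at distance $c$ from $v_1$ and $b$ from $v_2$. Let $K(s,t,u)$ count the tight ones. By (D′),
$$D(s,t,u)=h_a\,K(s,t,u). \tag{4.2}$$

**From tight diangles to maps.** Cut a tight diangle at all the vertices common to its two sides. This gives a chain of bare edges and open diangles.

Each open diangle in the chain must contain $v_3$, at a vertex other than its tips. Otherwise, passing along its right side instead of its left side would contradict tightness. There are thus two cases:

- The chain is a bare path through $v_3$. Then $u=0$.
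- The chain consists of one open tight diangle, with a bare path attached at each tip.

Conversely, all such chains are tight. A path of length $k$ attached at the tip $v_1$ increases $a$ and $c$ by $k$, so it increases $s$ by $k$ and leaves $t,u$ unchanged. Likewise, a path at $v_2$ increases only $t$. By Lemma 3,
$$K(s,t,u)=\delta_{u,0}+\sum_{s'\le s}\ \sum_{t'\le t}\mathsf G(s',t',u). \tag{4.3}$$

**From quadrilaterals to marked diangles.** Consider the polygons with four geodesic sides, of successive lengths $c,c,a,a$, and with corners $v_1',v_3,v_1'',v_2$ such that $d(v_2,v_3)=b$.

Cut such a quadrilateral along the smallest geodesic from $v_2$ to $v_3$. We obtain two geodesic triangles with side lengths $a,b,c$, and the side of length $b$ is strict in the left one. These quadrilaterals are therefore counted by $T^2/h_b$. Those whose side $\gamma^L$ from $v_1'$ to $v_3$ is strict are counted by $T^2/(h_bh_c)$.

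Let $\gamma^R$ be the side from $v_1''$ to $v_3$. Both $\gamma^L$ and $\gamma^R$ are geodesics to $v_3$, so they can meet only at equal indices. Since $\gamma^L$ is strict, they coincide from their first common vertex onwards. As the two sides are consecutive on the contour, this common portion is a bare pendant path, of some length $k\ge0$.

Removing the pendant path decreases $b$ and $c$ by $k$, so it replaces $u$ by $u-k$. What remains is a quadrilateral in which $\gamma^L$ is strict and meets $\gamma^R$ only at its end. Conversely, a pendant path of any length may be attached to such a quadrilateral.

By Lemma 2, the remaining quadrilaterals are exactly the slit versions of the marked diangles counted by $D(s,t,u-k)$. Indeed, distances to $v_3$ are preserved. Moreover, by (3.1), the two sides of length $a$ are geodesic after zipping if and only if they are geodesic before. Hence
$$\frac{T(a,b,c)^2}{h_bh_c}=\sum_{u'\le u}D(s,t,u'). \tag{4.4}$$

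Divide (4.4) by $h_a$, and use (4.2) and (4.3). This gives (4.1), and Theorem 1 is proved. ∎

### 4.3. Generating functions for disks with a prescribed metric

For more than three points, we make the same cuts but record all distances. Consider disks of perimeter $n$ with marked vertices $(v_i)_{i\in I}$, not necessarily distinct. The *type* $\delta$ of such a disk is the matrix of all distances between its boundary corners and its marks. Its *size* is
$$|\delta|=n+2\sum_{i\in I}d(v_i,\text{boundary}).$$
For a given $I$, there are finitely many types of each size. Let $Z(\delta)$ count the disks of type $\delta$. We may allow $\delta$ to be any integer-valued pseudometric in which consecutive corners are at distance at most $1$, with $Z(\delta)=0$ when no disk has this type.

When disks are glued or zipped along sides, the type of the result is determined by the types of the pieces. One identifies the corresponding corners and takes shortest paths. (The analogous fact for the addition of an edge is the starting point of [8].) We write $\delta'*\eta$ for the type obtained by gluing two pieces of types $\delta'$ and $\eta$.

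We shall prove the following statement, which contains Theorem 2(a).

**Proposition 4.** *If $|\delta|\le2N$, then $Z(\delta)\in\Lambda_N$.*

The key step is to invert the decompositions (D) and (D′) at the level of types. Suppose that $\delta$ has a distinguished geodesic side $\ell$, of length $e$. Let $Z^\circ(\delta)$ count the disks of type $\delta$ in which $\ell$ is strict. The same argument applies if $\delta$ is the type of a diangle with a mark $v_3$ and $Z^\circ(\delta)$ counts the tight diangles, so we treat both cases at once.

**Lemma 4.** *The series $Z^\circ(\delta)$ is a polynomial with integer coefficients in the $h_k^{-1}$ with $k\le e$, and in series $Z(\eta)$ whose types $\eta$ have perimeter, size and number of marks at most those of $\delta$.*

*Proof.* Apply (D), or (D′) in the tight case. Marks lying on the cut are assigned to the right part. We get
$$Z(\delta)=\sum_{\delta'*\eta=\delta}Z^\circ(\delta')\,Z(\eta). \tag{4.5}$$
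Here $\eta$ is the type of a diangle of length $e$ with no mark on its right side. The type $\delta'$ carries the remaining marks, including $v_3$ in the tight case.

The type $\delta'$ has the same perimeter $n$ as $\delta$, and $\eta$ has perimeter $2e\le n$. Cutting cannot increase the distance from a mark to the boundary. So $|\delta'|$ and $|\eta|$ are at most $|\delta|$, and the sum is finite.

If $\eta$ carries a mark, then $\delta'$ has fewer marks than $\delta$. Suppose now that $\eta$ carries none. Compare $\delta$ and $\delta'$ by identifying the corners that have the same position on the boundary. The only entries that can differ are the distances from a corner $\ell_j$ to a point $o$, where $o$ is a mark or a corner outside $\ell$. For these entries,
$$\delta(o,\ell_j)=\min_i\big(\delta'(o,\ell_i)+\eta(r_i,\ell_j)\big). \tag{4.6}$$
In a diangle, $\eta(r_i,\ell_j)\ge|i-j|$. Also $\delta'(o,\ell_i)+|i-j|\geq\delta'(o,\ell_j)$. Hence $\delta'\le\delta$ entrywise.

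We next determine when $\delta*\eta=\delta$. Let $J$ consist of $0$, $e$, and the indices $0<j<e$ for which some $o$ satisfies
$$\delta(o,\ell_{j-1})\ge\delta(o,\ell_j)\quad\text{and}\quad\delta(o,\ell_{j+1})\ge\delta(o,\ell_j).$$
We claim that *$\delta*\eta=\delta$ if and only if $\eta(r_j,\ell_j)=0$ for all $j\in J$.*

For such an index $j$ and point $o$, we have $\delta(o,\ell_i)+|i-j|>\delta(o,\ell_j)$ for every $i\ne j$. So the minimum in (4.6) can equal $\delta(o,\ell_j)$ only if $\eta(r_j,\ell_j)=0$. This proves necessity.

Conversely, fix any $o$ and $j$. Starting from $\ell_j$, move along $\ell$ by steps that decrease $\delta(o,\cdot)$ by one, until an index $i\in J$ is reached. Then $\delta(o,\ell_j)=\delta(o,\ell_i)+|i-j|$. If $r_i$ and $\ell_i$ are the same vertex, then $\eta(r_i,\ell_j)=|i-j|$. The entry $(o,\ell_j)$ is therefore unchanged, which proves the claim.

Write $J=\{0=j_0<j_1<\dots<j_k=e\}$. A diangle whose sides meet at all these indices is a chain of $k$ arbitrary diangles, of lengths $j_i-j_{i-1}$. Isolating the terms with $\delta'=\delta$ in (4.5), we find
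$$Z^\circ(\delta)=\prod_{i=1}^k h_{j_i-j_{i-1}}^{-1}\ \Big(Z(\delta)-\sum_{\substack{\delta'*\eta=\delta\\ \delta'\neq\delta}}Z^\circ(\delta')Z(\eta)\Big). \tag{4.7}$$
Each $\delta'$ on the right has fewer marks than $\delta$, or has the same marks and a smaller sum of entries. The lemma follows by induction. ∎

*Proof of Proposition 4.* We use induction on the number of marks and, when there are none, on the perimeter $n$. For $n=0$, the only disk is a single vertex, so $Z(\delta)$ is $0$ or $1$. Note that $h_k^{\pm1}\in\Lambda_N$ for $k\le N$. Also $W_n\in\Lambda_N$ for $n\le2N$, by the description of $W_n$ in terms of Motzkin paths.

**No marks.** Suppose first that $\delta$ is not the metric $\delta_n$ of the $n$-cycle. Then there are two corners whose distance $e$ is smaller than the lengths of both boundary arcs between them. Fix such a pair, and cut along the smallest geodesic joining it. This gives
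$$Z(\delta)=\sum_{\delta'*\delta''=\delta}Z^\circ(\delta')\,Z(\delta''), \tag{4.8}$$
where $\delta'$ and $\delta''$ are the types of the left and right parts. Both have perimeter smaller than $n$. By Lemma 4 and induction, $Z(\delta)\in\Lambda_N$.

The one remaining type is obtained by subtraction:
$$Z(\delta_n)=W_n-\sum_{\delta\ne\delta_n}Z(\delta). \tag{4.9}$$

**At least one mark.** Using $\delta$, choose a corner $A$ and a mark $v_i$ whose distance $e$ is as small as possible. If $e=0$, the position of the mark is determined by $A$, and we simply erase it.

If $e>0$, slit the disk from $A$ to $v_i$ as in Lemma 2, and erase the mark $v_i$, which is now the tip of the slit. By the minimality of $e$, no other mark lies on the slit, except possibly at its tip. Hence $Z(\delta)$ is the sum of $Z^\circ(\delta')$, with strict side $\gamma^L$, over the types $\delta'$ such that:

- the two new sides are geodesic;
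- $\delta'(\gamma_j^L,\gamma_j^R)>0$ for all $j<e$;
- zipping the two sides and marking the tip gives the type $\delta$.

The perimeter has increased by $2e$, while the erased mark contributed $2e$ to the size. The other marks are no farther from the boundary than before. Thus $|\delta'|\le|\delta|$, and $\delta'$ has one mark fewer. Lemma 4 and induction complete the proof. ∎

### 4.4. Generating functions for multiply-pointed maps

We finish the proof of Theorem 2. Take a map counted by $G(\mathbf d)$, and cut it along the geodesic from $v_1$ to $v_2$ given by Lemma 3. We obtain an open diangle of length $d_{12}$ that is tight with respect to $v_3$. It carries the marks $v_3,\dots,v_p$, none of which lies on its right side.

For a diangle with a mark distinct from its tips, being open is equivalent to $\delta(\ell_j,r_j)>0$ for $0<j<d_{12}$. It is therefore a property of the type. Consequently,
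$$G(\mathbf d)=\sum_\delta Z^\circ(\delta), \tag{4.10}$$
where $Z^\circ$ counts tight diangles. The sum runs over the types of open diangles of length $d_{12}$, with no mark on the right side, that give the distances $\mathbf d$ when the two sides are glued.

Distances to $v_1$ are preserved by the cut, and $v_1$ lies on the boundary. So every type in the sum has size at most $2(d_{12}+d_{13}+\dots+d_{1p})=2N$. The sum is thus finite. By Lemma 4 and Proposition 4, each of its terms belongs to $\Lambda_N$. This proves Theorem 2. ∎

## 5. Discussion

Both theorems rest on Proposition 3, which says that replacing $\lambda^n$ by $P_n(\lambda)$ in the disk function makes a boundary segment geodesic. For three points, gluing a diangle along a side does not affect the distances that we record. It acts as multiplication by $h_e$, and a closed formula results. For more points, it acts on types by a triangular matrix whose diagonal entries are products of the $h_k$. This is why only the $R_n$ appear in denominators.

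Two limitations should be stated. First, for $p\ge4$ we obtain an exact finite recursion but no closed formula. The number of types grows quickly with the distances, and we have not extracted a continuum limit. The four-point function of the Brownian sphere is therefore not determined here.

Second, the scaling function (2.7) is established only for the particular weights of section 2.2, at criticality and with unconstrained volume. In view of the convergence theorem of [17], we expect it to describe three random points of the stable carpets and gaskets under their natural infinite measure. We have not proved this identification.

## Appendix A. Derivation of formulas (2.4) and (2.5)

**Bounded degrees.** We begin with the classical Christoffel construction. Let $\psi$ be a linear combination of $z^{n+1},\dots,z^{n+m+1}$ satisfying $\psi(x_i)=\psi(1/x_i)$ for all $i$. Then
$$\frac{\psi(z)-\psi(1/z)}{(z-z^{-1})\,w(z)}$$
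is a polynomial of degree at most $n$ in $\lambda(z)$. By (1.2), it is orthogonal to $\lambda^k$ for every $k<n$.

If the coefficient of $z^{n+m+1}$ in $\psi$ vanishes, this polynomial has degree less than $n$. It is then zero, since the $h_k$ are nonzero. Hence the linear system defining $\psi_n$ has a unique solution. Comparing leading coefficients gives
$$P_n(\lambda(z))=R^{n/2}\,\frac{\psi_n(z)-\psi_n(1/z)}{(z-z^{-1})\,w(z)} .$$

The product of the three numerators for $n=a,b,c$ is $\Psi(z)-\Psi(1/z)$. Insert this into (1.2) and use the symmetry $z\to1/z$. We obtain the principal value integral
$$T(a,b,c)=\kappa R^\sigma\ \mathrm{p.v.}\oint_{|z|=1}\frac{dz}{2\pi i}\,\frac{\Psi(z)}{(1-z^2)\,w(z)^2}.$$

Near $z=0$, we have $w^{-2}=O(z^{2m})$ and $\psi_a\psi_b\bar\psi_c=O(z^{a+b-c+1-m})$, and similarly for the other terms. By the triangle inequalities, there is no pole at $0$. The residues at the $x_i$, together with half the residues at $\pm1$, give (2.4).

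**Triangulations.** Here $S=g(S^2+2R)$ and $R=1+2gRS$. It follows that $R^2=1+8g^2R^3$ and
$$H(\lambda(z))=1-gR^{3/2}(z+z^{-1}).$$
Thus $m=1$, and $x=x_1$ satisfies $x+x^{-1}=1/(gR^{3/2})$, with $\kappa=1/(1+x^2)$. Setting $y=x^2$ gives the relation between $g$ and $y$ stated in section 2.2.

With $[i]=1-y^i$, we have
$$\phi_n(z):=[n+1]\,\psi_n(z)=z^{n+1}\big([n+2]-[n+1]\,xz\big).$$
Put $\xi_n=x^{2n+3}$. Then
$$\phi_n(1)=(1-x)(1+\xi_n),\qquad \phi_n(-1)=(-1)^{n+1}(1+x)(1-\xi_n),\qquad \phi_n(x^{\pm1})=x^{n+1}(1-x^2),$$
$$z\,\partial_z\log\big(\phi_n(z)\phi_n(1/z)\big)\Big|_{z=x}=\frac{x(\xi_n+\xi_n^{-1})-1-x^2}{1-x^2}.$$

Let $\mathcal N=[2][a+1][b+1][c+1]\,R^{-\sigma}T$. The pole at $z=x$ in (2.4) is double, and the values above give
$$\mathcal N=\frac{1+x}2\prod_n(1+\xi_n)+(-1)^{2\sigma}\,\frac{1-x}2\prod_n(1-\xi_n)-x^{2\sigma+5}\Big(x+x^{-1}+\sum_n(\xi_n+\xi_n^{-1})\Big),$$
where $n$ runs over $a,b,c$.

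Let $E_1,E_2,E_3$ be the elementary symmetric functions of $y^{s+1-\varepsilon}$, $y^{t+1-\varepsilon}$ and $y^{u+1-\varepsilon}$. Expanding the last expression, we find
$$\mathcal N=\begin{cases}(1-E_1+E_2-E_3)(1-E_3/y)&\text{if }\varepsilon=0,\\[2pt] x\,(1-E_1+E_2-E_3)(1-yE_3)&\text{if }\varepsilon=\tfrac12.\end{cases}$$
Therefore
$$T(a,b,c)=R^\sigma y^{\varepsilon}\,\frac{[s+1-\varepsilon][t+1-\varepsilon][u+1-\varepsilon][\sigma+2+\varepsilon]}{[2]\,[a+1][b+1][c+1]},\qquad h_n=R^n\frac{[1][n+2]}{[2][n+1]} .$$
Substituting into (2.1) gives (2.5) for small $g>0$, and hence as an identity of power series.

## References

[1] J. Bouttier and E. Guitter, *The three-point function of planar quadrangulations*, J. Stat. Mech. (2008) P07020, arXiv:0805.2355.

[2] J. Bouttier, P. Di Francesco and E. Guitter, *Geodesic distance in planar graphs*, Nucl. Phys. B663 (2003) 535–567.

[3] J. Bouttier, P. Di Francesco and E. Guitter, *Planar maps as labeled mobiles*, Electron. J. Combin. 11 (2004) R69.

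[4] J. Bouttier and E. Guitter, *Planar maps and continued fractions*, Comm. Math. Phys. 309 (2012) 623–662, arXiv:1007.0419.

[5] G. Miermont, *Tessellations of random maps of arbitrary genus*, arXiv:0712.3688.

[6] É. Fusy and E. Guitter, *The three-point function of general planar maps*, arXiv:1403.3514.

[7] J. Ambjørn and T. Budd, *Multi-point functions of weighted cubic maps*, Ann. Inst. Henri Poincaré D 3 (2016) 1–44.

[8] T. Budd, *Double-scaled SYK from boundary metrics of planar maps*, arXiv:2607.01995.

[9] J. Bouttier, E. Guitter and G. Miermont, *Bijective enumeration of planar bipartite maps with three tight boundaries, or how to slice pairs of pants*, arXiv:2104.10084.

[10] J. Bouttier and E. Guitter, *Statistics of geodesics in large quadrangulations*, J. Phys. A 41 (2008) 145001.

[11] X. G. Viennot, *Heaps of pieces, I: basic definitions and combinatorial lemmas*, Lecture Notes in Math. 1234, Springer (1986).

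[12] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press (2004).

[13] G. E. Andrews, R. Askey and R. Roy, *Special Functions*, Cambridge University Press (1999).

[14] J. Ambjørn, T. Budd and Y. Makeenko, *Generalized multicritical one-matrix models*, Nucl. Phys. B913 (2016).

[15] T. Budd and N. Curien, *Geometry of infinite planar maps with high degrees*, Electron. J. Probab. 22 (2017).

[16] J.-F. Le Gall and G. Miermont, *Scaling limits of random planar maps with large faces*, arXiv:0907.3262.

[17] N. Curien, G. Miermont and A. Riera, *The scaling limit of planar maps with large faces*, arXiv:2501.18566.

[18] N. Curien, *Peeling Random Planar Maps*, Lecture Notes in Math. 2335, Springer (2023).
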